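# A Short Proof of Global Regular Shock Reflection by Large-Angle Wedges for Potential Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Feldman proved that a plane shock in potential flow has a global regular reflection from every wedge whose half-angle is close to $\pi/2$. We give a short proof of their theorem, including its regularity and stability assertions. A projective transformation of the graph of the potential fixes the reflected shock and leaves the other boundaries in place. It produces an equation without lower-order terms, with boundary conditions that involve only the tangent plane of the graph. This problem is solved by one application of the Schauder fixed point theorem. A single estimate for the Beltrami equation treats the interior, the corners, and the boundary condition that becomes tangential at the sonic arc.

## 1. Introduction

We consider the reflection of a plane shock by a symmetric wedge in a polytropic gas. The density $\rho$ and the velocity potential $\Phi$ satisfy
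$$\partial_t\rho+\operatorname{div}_{\mathbf x}(\rho\nabla_{\mathbf x}\Phi)=0,\qquad \partial_t\Phi+\tfrac12|\nabla_{\mathbf x}\Phi|^2+i(\rho)=i(\rho_0), \tag{1.1}$$
where $i(\rho)=\rho^{\gamma-1}$ and the sound speed is given by $c^2=(\gamma-1)i(\rho)$. The *data* are $\gamma>1$ and $\rho_1>\rho_0>0$. They determine the velocity $U_1=(u_1,0)$ behind the incident shock and the shock speed $\xi_0$:
$$u_1^2=2\,\frac{\rho_1-\rho_0}{\rho_1+\rho_0}\big(i(\rho_1)-i(\rho_0)\big),\qquad \xi_0=\frac{\rho_1u_1}{\rho_1-\rho_0}>0 .$$

**Problem 1 (Initial-Boundary Value Problem).** *Solve (1.1) outside the wedge $W=\{|x_2|<x_1\tan\theta_w\}$, with $\nabla\Phi\cdot\nu=0$ on $\partial W$. The initial values of $(\rho,\Phi)$ are $(\rho_0,0)$ for $x_1>0$ and $(\rho_1,u_1x_1)$ for $x_1<0$.*

Put $\boldsymbol\xi=(\xi,\eta)=\mathbf x/t$ and $\Phi=t\varphi(\boldsymbol\xi)+|\mathbf x|^2/(2t)$. Then (1.1) becomes
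$$\operatorname{div}(\rho D\varphi)+2\rho=0,\qquad i(\rho)=i(\rho_0)-\varphi-\tfrac12|D\varphi|^2, \tag{1.2}$$
which is elliptic where $|D\varphi|<c$. The two given states are
$$\varphi_0=-\tfrac12|\boldsymbol\xi|^2,\qquad \varphi_1=-\tfrac12|\boldsymbol\xi|^2+u_1(\xi-\xi_0).$$
For solutions even in $\eta$, Problem 1 takes the following form in $\Lambda=\{\eta>0,\ \eta>\xi\tan\theta_w\}$.

**Problem 2 (Boundary Value Problem).** *Find a weak solution of (1.2) in $\Lambda$ with $D\varphi\cdot\nu=0$ on $\partial\Lambda$ which, at infinity, approaches $\varphi_0$ for $\xi>\xi_0$ and $\varphi_1$ for $\xi<\xi_0$.*

In a regular reflection, a straight shock leaves $P_0=(\xi_0,\xi_0\tan\theta_w)$ with a constant state $\varphi_2$ behind it (§2.2). It meets the sonic circle of this state at $P_1$, then bends and reaches the $\xi$-axis at $P_2$. Let $P_3$ be the vertex of the wedge and $P_4$ the point where the sonic circle meets the side of the wedge. Let $\Omega$ be the region $P_1P_2P_3P_4$.

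**Main Theorem** (Chen–Feldman [6]). *There are $\theta_c\in(0,\pi/2)$ and $\alpha\in(0,1/2)$, depending only on the data, such that for $\theta_w\in[\theta_c,\pi/2)$ Problem 2, and hence Problem 1, has a global solution with the following properties.*

1. *$\varphi=\varphi_0$ for $\xi>\xi_0$; $\varphi=\varphi_1$ for $\xi<\xi_0$ above the reflected shock $P_0P_1P_2$; and $\varphi=\varphi_2$ in $P_0P_1P_4$. The shocks satisfy the entropy condition, and (1.2) is elliptic in $\Omega$.*
2. *$\varphi\in C^\infty(\Omega)\cap C^{1,\alpha}(\overline\Omega)$, and $\varphi$ is $C^{1,1}$ across the arc $P_1P_4$, endpoints included.*
3. *The reflected shock is $C^2$ at $P_1$ and $C^\infty$ at all its other points.*
4. *$\varphi$ depends continuously on $\theta_w$ in $W^{1,1}_{loc}(\overline\Lambda)$, and converges in this sense to the normal reflection as $\theta_w\to\pi/2$.*

Since $\Lambda$ varies, convergence in (4) means that $(\varphi,D\varphi)$, extended by zero, converges in $L^1_{loc}(\mathbf R^2)$.

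The difficulties are the free boundary, the loss of ellipticity on $P_1P_4$, and their meeting at $P_1$. The proof in [6] iterates on the position of the shock. It needs extension operators, a vanishing viscosity approximation with further fixed point arguments inside it, an analysis of the regularized problem at $P_1$ and $P_4$, and estimates for three kinds of boundary conditions. Three observations remove these steps.

First, the graph of $\varphi-\varphi_2$ ends on three planes, corresponding to the shock, the axis and the wedge. These planes have a common point. Projecting from that point onto the plane of state (2) fixes the whole domain.

Second, the Rankine–Hugoniot condition restricts only the tangent plane of the graph, and this remains true after the projection. Its derivative is therefore linear and homogeneous in the Hessian.

Third, the left-hand side of a boundary condition can be used as one component of a map satisfying a Beltrami inequality. This component vanishes on the boundary, so the map extends by reflection. The resulting estimate needs no obliqueness and also holds at corners.

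Several ideas come from earlier work. From [6] we take the cutoff of the radial derivative, the parabolic scaling (see also [9, 16]), and the three comparisons in §6: a quadratic barrier, an upper bound for the radial derivative, and monotonicity in $\eta$. All are proved here. Our transformation is a variant of the partial hodograph transform [14], which has been used locally for self-similar shocks [3] and globally for steady ones [5]. The use of quasiconformal gradient maps goes back to Morrey [17], Nirenberg [18] and Bojarski [4], and Lieberman [15] showed that planar boundary estimates do not require obliqueness.

Much more is known beyond large angles. Chen–Feldman [7] extended existence to the detachment or critical angle, and Bae–Chen–Feldman [2] determined the optimal regularity. Chen–Feldman–Xiang [8] obtained uniqueness and stability using convexity of the shock. Elling–Liu [11] and Elling [10] constructed related flows by degree theory. None of these results is used below.

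In §2 we construct state (2), and in §3 we pass to a fixed domain. The iteration is set up in §4, and its fixed point is found in §5. In §6 we remove the cutoff. In §7 we estimate second derivatives and prove uniqueness, and §8 completes the proof. The Appendix states the textbook facts (F1)–(F5) that we use and proves two local estimates.

Throughout, $\sigma=\pi/2-\theta_w$. The constants $C$, and those in $O(\cdot)$, depend only on the data. We assume $\sigma\le\sigma_0$ and reduce $\sigma_0$ finitely many times, depending only on the data. We write $X^\perp=(-X_2,X_1)$ and $A:H=\operatorname{tr}(AH)$, and $B_r$ is the disc of radius $r$ about $0$.

## 2. The Jump Conditions and Local Theory for Shock Reflection

### 2.1. The jump conditions

Let $\varphi=\varphi_1$ along a curve. At a point of the curve, suppose that $\rho>\rho_1$ and that the velocity $U=D\varphi+\boldsymbol\xi$ differs from $U_1$. Put $j=|U_1-U|$. Then $\nu=(U_1-U)/j$ is normal to the curve. By (1.2), $V_1=D\varphi_1\cdot\nu$ and $V=D\varphi\cdot\nu$ satisfy
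$$V_1-V=j,\qquad V_1^2-V^2=2\big(i(\rho)-i(\rho_1)\big). \tag{2.1}$$
The Rankine–Hugoniot condition $\rho V=\rho_1V_1$ is equivalent to $(\rho+\rho_1)j=(\rho-\rho_1)(V_1+V)$, that is, to
$$j^2=2\,\frac{\rho-\rho_1}{\rho+\rho_1}\big(i(\rho)-i(\rho_1)\big). \tag{2.2}$$
For $\rho>\rho_1$ the right-hand side increases from $0$ to $\infty$ with positive derivative. Thus the condition can be written as
$$i(\rho)=\mathcal H(|U_1-U|) \tag{2.3}$$
with a smooth function $\mathcal H>i(\rho_1)$ on $(0,\infty)$. When it holds, $V_1>V>0$, so the entropy condition is satisfied. Moreover,
$$\mathcal H'(j)=\frac{c^2(V_1+V)}{c^2+V_1V},\qquad V_1V<c^2,\qquad (V_1-V)V<\frac{c^2}{\gamma-1}. \tag{2.4}$$
The first formula follows by logarithmic differentiation of (2.2). The second follows from
$$V_1^2-V^2=2\int_{\rho_1}^{\rho}c^2(r)\frac{dr}{r}<2c^2\log\frac{V_1}{V}<c^2\Big(\frac{V_1}{V}-\frac{V}{V_1}\Big).$$
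For the third, $(V_1-V)V<\frac12(V_1^2-V^2)<i(\rho)$.

### 2.2. Normal reflection and state (2)

Set
$$U_2=\tau\sin\sigma\,(\sin\sigma,\cos\sigma),\qquad \varphi_2=-\tfrac12|\boldsymbol\xi|^2+U_2\cdot\boldsymbol\xi-\tau\xi_0 .$$
This state satisfies the slip condition on the wedge, and $\varphi_2(P_0)=\varphi_1(P_0)$ for $\sigma>0$. Condition (2.3) reads
$$i(\rho_0)+\tau\xi_0-\tfrac12|U_2|^2=\mathcal H(|U_1-U_2|).$$
For $\sigma=0$ this is a linear equation in $\tau$ with a positive root. The corresponding function $\min(\varphi_1,\varphi_2)$ on $\{\xi<0\}$ is the *normal reflection*. The implicit function theorem continues the root to a smooth function $\tau(\sigma)>0$. This defines state (2), with density $\rho_2$ and sound speed $c_2$.

On the line $\{\varphi_1=\varphi_2\}$ put $s=V/c_2$ and $s_1=V_1/c_2$, and let
$$\kappa=\frac{\mathcal H'(|U_1-U_2|)}{c_2}=\frac{s_1+s}{1+ss_1}.$$
By (2.4), $s^2<ss_1<1$. Hence
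$$\kappa-s=\frac{s_1(1-s^2)}{1+ss_1}>0,\qquad 1+s^2-2\kappa s=\frac{(1-s^2)(1-ss_1)}{1+ss_1}>0. \tag{2.5}$$
In particular $\kappa s<1$. By continuity, these inequalities hold uniformly for $0\le\sigma\le\sigma_0$.

## 3. Reformulation in a Fixed Domain

### 3.1. Normalized coordinates

Let $\sigma>0$, and put
$$Y=\frac{\boldsymbol\xi-U_2}{c_2},\qquad \psi=\frac{\varphi-\varphi_2}{c_2^2},\qquad \ell=\frac{\varphi_1-\varphi_2}{c_2^2}=(s_1-s)(\nu_1\cdot Y+s).$$
Here $\nu_1=(1,0)+O(\sigma)$ is the unit vector along $U_1-U_2$. The sonic circle is now the unit circle, and the wedge line passes through $0$. The vertex $P_3$ becomes $P=-U_2/c_2=O(\sigma)$. The axis becomes $\{Y_2=-v_*\}$, where $0<v_*\le C\sigma$.

With $\nu_2=(0,1)$ and $\nu_3=(-\cos\sigma,\sin\sigma)$, define
$$T=\{\ell>0,\ Y_2>-v_*,\ \nu_3\cdot Y>0\},\qquad Q=T\cap B_1 .$$
The triangle $T$ has vertices $P_0$, $P$ and $P'=(-s,0)+O(\sigma)$. The convex set $Q$ has four closed sides:

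- the sonic arc $\Gamma_0=P_1P_4$;
- the segments $\Gamma_1=P_1P'$, $\Gamma_2=P'P$ and $\Gamma_3=PP_4$, with inner normals $\nu_1,\nu_2,\nu_3$.

Put $Q^*=\overline Q\setminus\Gamma_0$.

For a function $f(Y)$, write $\mathcal Jf=(Df,\ f-Y\cdot Df)$ for the slope $p$ and intercept $b$ of its tangent plane. For every smooth function $G(p,b)$,
$$D\big[G(\mathcal Jf)\big]=D^2f\,(G_p-G_bY). \tag{3.1}$$

If $(p,b)=\mathcal J\psi$, then $U=U_2+c_2p$ and $i(\rho)=i(\rho_2)-c_2^2(b+\frac12|p|^2)$. Equation (1.2) is equivalent to $(c^2I-D\varphi\otimes D\varphi):(D^2\varphi+I)=0$, which becomes
$$\mathcal A(Y,\mathcal J\psi):D^2\psi=0,\qquad \mathcal A=\big(1-(\gamma-1)(b+\tfrac12|p|^2)\big)I-(p-Y)\otimes(p-Y). \tag{3.2}$$
The slip conditions are $D_2\psi=-v_*$ on the axis and $\nu_3\cdot D\psi=0$ on the wedge. By (2.3), the shock conditions are $\psi=\ell$ and $G(\mathcal J\psi)=0$, where
$$G(p,b)=-b-\tfrac12|p|^2-\frac{\mathcal H(|U_1-U_2-c_2p|)-i(\rho_2)}{c_2^2}=\kappa\nu_1\cdot p-b+O(|p|^2+b^2). \tag{3.3}$$

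### 3.2. The projective transformation

Let $m=1/\ell(P)$. By (2.4), $m>\gamma-1$ for small $\sigma$. Given $u\in C^1(\overline Q)\cap C^2(Q)$ with small $C^1$ norm, define $\psi$ parametrically by
$$Y=P+\frac{X-P}{1+mu(X)},\qquad \psi(Y)=\frac{u(X)}{1+mu(X)},\qquad X\in\overline Q. \tag{3.4}$$
The map $X\mapsto Y$ is $C^1$-close to the identity on a convex set, so it is a diffeomorphism onto its image. It preserves rays from $P$, hence the axis and the wedge. It fixes every point where $u=0$. Since $\ell$ is affine and $m\ell(P)=1$,
$$\ell(Y)-\psi(Y)=\frac{\ell(X)}{1+mu(X)}. \tag{3.5}$$
Thus $\psi=\ell$ on the image of $\Gamma_1$, for every $u$.

For constants $(p,b)$, put $\Theta(p,b)=1+m(b+p\cdot P)$ and $(p',b')=(p,b)/\Theta$. Substitution gives
$$\psi(Y)-p'\cdot Y-b'=\frac{u(X)-p\cdot X-b}{(1+mu(X))\,\Theta}.$$
Take $(p,b)$ to be the value of $\mathcal Ju$ at a given point. Both sides then vanish to second order there. It follows that $\mathcal J\psi=(p',b')$ and
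$$D^2\psi=\frac{1+mu}{\Theta}\,N^TD^2u\,N,\qquad N=I+m(X-P)\otimes p',$$
because $\partial X/\partial Y=(1+mu)N$.

Define
$$A(X,z,p)=N\mathcal A(Y,p',b')N^T,$$
where $b=z-X\cdot p$ and $Y$ is given by (3.4) with $u=z$. Define also
$$G_1(p,b)=G(p',b'),\qquad G_2(p,b)=p_2+v_*\Theta(p,b),\qquad G_3(p,b)=\nu_3\cdot p .$$
The free boundary problem is reduced to
$$\begin{cases}A(X,u,Du):D^2u=0&\text{in }Q,\\ G_j(\mathcal Ju)=0&\text{on }\Gamma_j\cap Q^*,\quad j=1,2,3,\\ u=0&\text{on }\Gamma_0.\end{cases} \tag{3.6}$$
The functions $A$ and $G_j$ are smooth for $|X|\le1$ and small $(z,p)$, uniformly in $\sigma$. The equation is invariant under reflection in the wedge line, since this line contains $0$ and $P$.

### 3.3. Structure of the equation and boundary conditions

Put
$$d=\tfrac12(1-|X|^2),\qquad A_0=I-X\otimes X,\qquad a(X,z,p)=X^TAX,\qquad \mu=\frac{2m-\gamma+1}{\gamma+1}>\frac{\gamma-1}{\gamma+1}.$$
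Then $A(X,0,0)=A_0$, and $\zeta^TA_0\zeta=2d|\zeta|^2+(X^\perp\cdot\zeta)^2$. With $e=d+|z|+|p|$, we have
$$a_X=-2X+O(e),\qquad a_p=(\gamma+1)X+O(e),\qquad a_z=(\gamma+1)\mu+O(e+\sigma). \tag{3.7}$$
By smoothness it suffices to check this for $|X|=1$ and $(z,p)=0$. The first formula follows from $a(X,0,0)=|X|^2-|X|^4$. For the others, $A_0X=0$ on the unit circle, so $N$ does not contribute to first order. Since $Y=X-mz(X-P)+O(z^2)$, formula (3.2) gives
$$a=-(\gamma-1)(z-X\cdot p)+2X\cdot p+2mz(1-P\cdot X)+O(z^2+|p|^2).$$

Next, introduce the linear operators $\mathcal B_ju=\beta_j\cdot Du-k_ju$, where
$$\beta_1=X+\kappa\nu_1,\quad k_1=1;\qquad \beta_j=\nu_j,\quad k_j=0\quad(j=2,3).$$
Write $G_j(\mathcal Ju)=\mathcal B_ju-g_j(\mathcal Ju)$. By (3.3), $g_1$ vanishes to second order at $0$. Also $g_2=-v_*\Theta<0$ and $g_3=0$. From (2.5) we obtain
$$\beta_1\cdot\nu_1\ge\kappa-s>0,\qquad \beta_1\cdot X\ge1-\kappa s-2d\qquad\text{in }\overline Q, \tag{3.8}$$
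$$\mathcal B_1d=\kappa s-\tfrac12(1+|X|^2)\le-C^{-1}\qquad\text{on }\Gamma_1. \tag{3.9}$$

Finally, suppose that $\mathcal Ju$ and $\mathcal J\tilde u$ are $O(\sigma)$. Then the vector in (3.1) for $G_j$ is $\beta_j+O(\sigma)$, and
$$G_j(\mathcal Ju)-G_j(\mathcal J\tilde u)=\tilde{\mathcal B}_j(u-\tilde u), \tag{3.10}$$
where $\tilde{\mathcal B}_j$ has coefficients $\tilde\beta_j=\beta_j+O(\sigma)$ and $\tilde k_j=k_j+O(\sigma)$.

## 4. Iteration Scheme

### 4.1. Scaled domains and norms

Call a measurable symmetric matrix field $\mathsf A$ on $Q$ *admissible* if $\frac15A_0\le\mathsf A\le2A_0$.

Let $r_0\le1/8$ be a small constant, fixed in Lemma 4.1. For $Z\in Q^*$ let $n=Z/|Z|$, or any unit vector if $Z=0$. Define
$$M_Z=r_0\big(d(Z)\,n\otimes n+d(Z)^{1/2}\,n^\perp\otimes n^\perp\big),\qquad E_Z=Z+M_ZB_2,$$
$$f_Z(y)=f(Z+M_Zy),\qquad S^Z_r=B_r\cap M_Z^{-1}(Q-Z).$$
On $E_Z$ we have $|d-d(Z)|\le\frac12d(Z)$ and $|X-Z|\le2r_0d(Z)^{1/2}$. Hence $A_0$ is comparable there to $A_0(Z)$, and so to $M_Z^2/(r_0^2d(Z))$. An admissible equation $\mathsf A:D^2u=0$ therefore becomes a uniformly elliptic equation for $u_Z$, with matrix
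$$r_0^2\,d(Z)\,M_Z^{-1}\mathsf A_ZM_Z^{-1}. \tag{4.1}$$

For small $r_0$, the ellipse $E_Z$ meets at most two of the three boundary lines. If it meets the line of $\Gamma_2$, then $d(Z)\ge C^{-1}$. If it meets two lines, it lies within $Cr_0$ of $P$ or $P'$. Thus $S_2^Z$ is the intersection of $B_2$ with the plane, a half-plane, or a sector whose angle stays away from $0$ and $\pi$.

For $q>2$ and $k=1,2$, define
$$\|u\|_{(k)}=\sup_{Z\in Q^*}d(Z)^{-k}\|u_Z\|_{W^{2,q}(S_1^Z)},\qquad \|g\|_*=\sup_{Z\in Q^*}\|g_Z\|_{W^{1,q}(S_1^Z)}.$$
Replacing $S^Z_1$ by $S^Z_2$ gives equivalent norms. This follows by covering, since $M_{Z'}^2$ is comparable to $M_Z^2$ for $Z'\in E_Z\cap Q^*$. The chain rule and Sobolev's embedding give
$$|u|+d\,|Du|+d^{1/2}|X^\perp\cdot Du|\le C\|u\|_{(k)}\,d^k,\qquad \|\mathcal Ju\|_*\le C\|u\|_{(1)}. \tag{4.2}$$
Functions of finite norm are extended by zero to $\Gamma_0$.

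**Lemma 4.1.** *There are $r_0$ and $q\in(2,4)$, depending only on the data, with the following property. Let $\mathsf A$ be admissible, and let $u\in W^{2,2}(Q\cap E_Z)$ solve $\mathsf A:D^2u=0$.*

*(i) If $\mathcal B_ju=g_j$ on $\Gamma_j\cap E_Z$ for given functions $g=(g_1,g_2)$ and $g_3=0$, then*
$$\|u_Z\|_{W^{2,q}(S_1^Z)}\le C\Big(\sup_{Q\cap E_Z}|u|+d(Z)\|g\|_*\Big).$$

*(ii) If $E_Z\cap\Gamma_2=\emptyset$, $\mathcal Ju=O(\sigma)$, and $G_j(\mathcal Ju)=0$ on $\Gamma_j\cap E_Z$, then the same estimate holds without the term in $g$.*

*Proof.* We apply Lemma A.1 to $u_Z$. To a side $\Gamma_j$ meeting $E_Z$ attach the function and the vector
$$w=\theta_j\,(\mathcal B_ju-g_j)_Z,\qquad \beta=\theta_jM_Z^{-1}(\beta_j)_Z,\qquad\text{where }\theta_j=|M_Z^{-1}\beta_j(Z)|^{-1}.$$
Then $w=\beta\cdot Du_Z-\theta_j(k_ju+g_j)_Z$ vanishes on that side, and $|\beta(0)|=1$.

We claim that $\theta_j\le Cr_0d(Z)$ for $j=1,2$. For $j=2$ this holds because $d(Z)\ge C^{-1}$. For $j=1$, use the second inequality in (3.8) when $d(Z)$ is small, and the first otherwise. The vector $\beta$ is constant for $j=2,3$, and equals $\beta(0)+\theta_1y$ for $j=1$. So it varies by $O(r_0)$.

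If two sides occur, the two vectors $\beta_j(Z)$ are nearly orthogonal and $M_Z$ has bounded distortion. The two vectors $\beta$ are then uniformly independent for small $r_0$. If only one side occurs, take $\beta(0)^\perp\cdot Du_Z$ as the second function. If none occurs, take the two components of $Du_Z$.

In all cases Lemma A.1 applies with $f=C|u_Z|+Cd(Z)(|g_Z|+|Dg_Z|)$, and with $\lambda$ depending only on the data. This proves (i).

For (ii), use $w=\theta_1G_1(\mathcal Ju)_Z$ on $\Gamma_1$. Then $|w|\le C(|Du_Z|+|u_Z|)$. By (3.1), $Dw=D^2u_Z\,(\beta+O(\sigma))$. So Lemma A.1 applies again. ∎

We fix this $q$ and set $\alpha=1-2/q\in(0,1/2)$.

### 4.2. Iteration set and elliptic cutoff

Let
$$\mathcal K=\{v:\ \|v\|_{(1)}\le\sigma^{1/2}\},\qquad K=\frac{3}{2(\gamma+1)}.$$
For $v\in\mathcal K$ put $b=v-X\cdot Dv$, and define
$$\hat b=\max\big(-Kd,\min(b,Kd)\big),\qquad \hat p=Dv+(b-\hat b)X,\qquad A[v]=A(X,v,\hat p).$$
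Thus $A[v]=A(X,v,Dv)$ wherever $|b|\le Kd$.

**Lemma 4.2.** *For $v\in\mathcal K$, the matrix $A[v]$ is admissible, and*
$$X^TA[v]X=2d|X|^2-(\gamma+1)\hat b+O(\sigma^{1/2}d). \tag{4.3}$$

*Proof.* By (4.2), $|b|+|\hat p|\le C\sigma^{1/2}$ and $|X^\perp\cdot\hat p|\le C(\sigma d)^{1/2}$. Also
$$X\cdot\hat p=-\hat b+v-2d(b-\hat b)=-\hat b+O(\sigma^{1/2}d).$$
Hence $|\hat p|^2=2d|\hat p|^2+(X\cdot\hat p)^2+(X^\perp\cdot\hat p)^2\le C\sigma^{1/2}d$. Now (4.3) follows from (3.7).

Consequently $E=A[v]-A_0+(\gamma+1)\hat b\,X\otimes X$ satisfies $|E|\le C\sigma^{1/4}d^{1/2}$ and $|X^TEX|\le C\sigma^{1/2}d$. The eigenvalues of $A_0$ in the directions $X$ and $X^\perp$ are $2d$ and $1$, so $\pm E\le C\sigma^{1/4}A_0$. Finally, $(\gamma+1)|\hat b|\,X\otimes X\le\frac32d\,I\le\frac34A_0$. ∎

The iteration map will send $v\in\mathcal K$ to the solution $u$ of the linear problem
$$A[v]:D^2u=0\ \text{ in }Q,\qquad \mathcal B_ju=g_j(\mathcal Jv)\ \text{ on }\Gamma_j\cap Q^*,\qquad u=0\ \text{ on }\Gamma_0. \tag{4.4}$$

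## 5. Existence of the Iteration Map and Its Fixed Point

Let $h=d\,(1+\varepsilon_0(X_1-X_2))$. Recall that $D^2d=-I$ and that $\nu_3\cdot Dd=0$ on $\Gamma_3$. On $\Gamma_2$ we have $D_2d=v_*$ and $d\ge C^{-1}$. Choose $\varepsilon_0$ small, and then $\sigma_0$. With (3.9), this gives for every admissible $\mathsf A$
$$\mathsf A:D^2h<0,\qquad \mathcal B_jh\le-C^{-1}\ \text{ on }\Gamma_j\ \ (j=1,2),\qquad \mathcal B_3h<0\ \text{ on }\Gamma_3\cap Q^*. \tag{5.1}$$

We also need an observation about corners. Where $\Gamma_i$ meets $\Gamma_j$, let $e_i$ and $e_j$ point away from the corner along $\Gamma_j$ and $\Gamma_i$ respectively. Call a system of boundary vectors *regular* if each points strictly inward and, at each such corner, the matrix of $(\beta_i,\beta_j)$ in the basis $(e_i,e_j)$ has positive determinant. The diagonal entries of this matrix are automatically positive. For a regular system:

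> **(M)** If a $C^1$ function $z$ attains its minimum at a boundary point, then $\beta_j\cdot Dz\ge0$ for some side $\Gamma_j$ through that point.

This is clear away from corners. At a corner, $e_i\cdot Dz\ge0$ and $e_j\cdot Dz\ge0$. Either $\beta_i$ has nonnegative components, or a positive combination of $\beta_i$ and $\beta_j$ equals $e_i$. Both cases give (M).

At $P$ and $P'$ our matrices are positive diagonal up to $O(\sigma)$. So the $\beta_j$, and the $\tilde\beta_j$ in (3.10), form regular systems. Write $Q_\delta=Q\cap\{d>\delta\}$.

**Lemma 5.1 (Comparison Principle).** *Let $\mathsf A$ be admissible, and let $z\in C(\overline Q)\cap C^1(Q^*)\cap W^{2,2}_{loc}(Q)$. Suppose that $\mathsf A:D^2z\le0$ in $Q$, $\mathcal B_jz\le0$ on $\Gamma_j\cap Q^*$, and $z\ge0$ on $\Gamma_0$. Then $z\ge0$. The same holds with $\tilde{\mathcal B}_1$ in place of $\mathcal B_1$.*

*Proof.* Suppose that $z_\varepsilon=z+\varepsilon h$ has a negative minimum for some $\varepsilon>0$. By (F1), applied in $Q_\delta$ with $\delta$ small, the minimum is attained at a point of $\partial Q\setminus\Gamma_0$. For every side through that point, $\beta_j\cdot Dz_\varepsilon=\mathcal B_jz_\varepsilon+k_jz_\varepsilon<0$. This contradicts (M). Now let $\varepsilon\to0$. The argument applies to $\tilde{\mathcal B}_1$ because $\tilde{\mathcal B}_1h<0$ and $\tilde k_1>0$. ∎

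**Proposition 5.1.** *Let $\mathsf A$ be admissible, let $g=(g_1,g_2)$ satisfy $\|g\|_*<\infty$, and let $g_3=0$. The problem $\mathsf A:D^2u=0$, $\mathcal B_ju=g_j$ has a unique solution with $\|u\|_{(1)}<\infty$, and $\|u\|_{(1)}\le C\|g\|_*$.*

*Proof.* Uniqueness follows from Lemma 5.1. We prove existence in three steps.

*Step 1. Truncation.* Fix a small $\delta>0$. The rays from $P_0$ in $\overline T$ cross the arc $\{d=\delta\}$ and the side $\Gamma_2$ transversally. So polar coordinates about $P_0$, rescaled linearly on each ray, map $\overline{Q_\delta}$ diffeomorphically onto the closed unit square.

Let $e_j$, $j=0,\dots,3$, correspond to the inner unit normals of the square. On the arc impose
$$\mathcal B_0u:=e_0\cdot Du-k_0u=0,$$
with $k_0>0$ so large that $\mathcal B_0h<0$. The four vectors form a regular system, since the matrices at the two new corners are triangular.

*Step 2. Solvability in $Q_\delta$.* In the coordinates of the square, this problem defines a bounded operator
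$$\mathcal T_1:H^2\to L^2\times H^{1/2}(0,1)^4 .$$
Let $\mathcal T_0=(\Delta-1,\partial_\nu)$ be the Neumann operator, with $\nu$ the inner normal. Expansion in cosine series shows that $\mathcal T_0$ is an isomorphism.

Put $\mathcal T_t=(1-t)\mathcal T_0+t\mathcal T_1$. Its boundary vectors do not vanish. They remain independent at the corners, because for each corner matrix $B$
$$\det\big((1-t)I+tB\big)=(1-t)^2+t(1-t)\operatorname{tr}B+t^2\det B>0 .$$
Extend the boundary data to $H^1$ functions. Apply Lemma A.1 with exponent $2$ on small discs covering the square, choosing $w_1,w_2$ as in Lemma 4.1. We obtain
$$\|u\|_{H^2}\le C'\big(\|\mathcal T_tu\|+\|u\|_{L^2}\big),$$
where $C'$ may depend on $\delta$ and $\sigma$. By (F5), $\mathcal T_1$ has index zero.

Lemma A.1 also shows that every $H^2$ solution with our data, or with zero data, lies in $W^{2,q'}(Q_\delta)\subset C^1(\overline{Q_\delta})$ for some $q'>2$. The proof of Lemma 5.1 applies to these solutions, now with four boundary operators. Hence $\mathcal T_1$ is injective, and therefore onto. Comparison with multiples of $h$ shows that the solution satisfies $|u_\delta|\le C\|g\|_*\,d$, where $C$ depends only on the data.

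*Step 3. The limit.* For $d(Z)>2\delta$, Lemma 4.1(i) gives $\|(u_\delta)_Z\|_{W^{2,q}(S_1^Z)}\le C\|g\|_*\,d(Z)$. As $\delta\to0$, a subsequence converges in $C^1_{loc}(Q^*)$ and weakly in $W^{2,q}_{loc}(Q^*)$. Its limit is the required solution. ∎

**Proposition 5.2.** *There is $u\in\mathcal K$ that solves (4.4) with $v=u$. It satisfies $\|u\|_{(1)}\le C\sigma$.*

*Proof.* Let $v\in\mathcal K$. The function $g_1$ vanishes to second order, $g_2=-v_*\Theta$, and $W^{1,q}\subset L^\infty$. So (4.2) gives $\|g_j(\mathcal Jv)\|_*\le C\sigma$. By Lemma 4.2 and Proposition 5.1, problem (4.4) has a unique solution with $\|u\|_{(1)}\le C\sigma\le\sigma^{1/2}$. Thus $v\mapsto u$ maps $\mathcal K$ into itself.

The set $\mathcal K$ is convex, uniformly Lipschitz and closed in $C(\overline Q)$, hence compact. Within $\mathcal K$, uniform convergence implies convergence in $C^1_{loc}(Q^*)$ and weak convergence in $W^{2,q}_{loc}(Q^*)$. We can therefore pass to the limit in (4.4), and uniqueness shows that the map is continuous. The Schauder fixed point theorem applies. ∎

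## 6. Removal of the Ellipticity Cutoff

Let $u$ be the fixed point and $b=u-X\cdot Du$. The function $u$ satisfies the boundary conditions in (3.6), and by (4.2)
$$|u|\le C\sigma d,\qquad |Du|+|b|\le C\sigma. \tag{6.1}$$
We must show that $|b|\le Kd$. By (6.1) this can fail only where $d\le C\sigma$. That region does not meet $\Gamma_2$, and in it
$$\operatorname{tr}A[u]=1+O(\sigma),\qquad X_2\ge C^{-1},\qquad \tilde\beta_1\cdot X\ge C^{-1}.$$
Here $\tilde\beta_1$ comes from (3.10) with $\tilde u=0$, which gives
$$\tilde\beta_1\cdot Du=\tilde k_1u\qquad\text{on }\Gamma_1\cap Q^*. \tag{6.2}$$

The cutoff commutes with reflection in the wedge line, and $\nu_3\cdot Du=0$ there. After even reflection, points in the relative interior of $\Gamma_3$ become interior points. At interior points $u$ is $C^2$, by (F2).

**Lemma 6.1.** *We have $0\le u\le\frac K2d^2$ and $\|u\|_{(2)}\le C$. In particular,*
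$$|Du|\le Cd,\qquad |X^\perp\cdot Du|\le Cd^{3/2}. \tag{6.3}$$

*Proof.* Since $g_2<0$, Lemma 5.1 and (6.2) give $u\ge0$.

Suppose that $u-\frac K2d^2$ has a positive maximum. At the maximum point $0<d\le C\sigma$, by (6.1). If the point were on $\Gamma_1$, we would have
$$0<\tilde k_1u=\tilde\beta_1\cdot Du\le-Kd\,\tilde\beta_1\cdot X<0.$$
So it is an interior point, and $Du=-KdX$ there. Hence $b$ and $\hat b$ equal $Kd+O(\sigma d)$. By (4.3),
$$0=A[u]:D^2u\le K\big(X^TA[u]X-d\operatorname{tr}A[u]\big)=Kd\,\big(2-\tfrac32-1+O(\sigma^{1/2})\big)<0,$$
a contradiction.

The bound on $\|u\|_{(2)}$ now follows from Lemma 4.1(ii) when $E_Z$ misses $\Gamma_2$. For the other $Z$ we have $d(Z)\ge C^{-1}$, and it follows from Proposition 5.2. ∎

**Proposition 6.1.** *$b\le Kd$ in $Q$.*

*Proof.* By (6.3), $b-Kd$ is continuous on $\overline Q$ and vanishes on $\Gamma_0$. Suppose that it has a positive maximum. Then $0<d\le C\sigma$ at the maximum point. If this point were on $\Gamma_1$, (6.2) and Lemma 6.1 would give $|b|\le Cd^{3/2}<Kd$. So it is an interior point. Near it $\hat b=Kd$, so the equation has smooth structure and $u$ is smooth by (F2).

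Since $Db=-D^2u\,X$, at this point $D^2u\,X=KX$. Thus $K$ is an eigenvalue of $D^2u$. The equation and admissibility show that the other eigenvalue is $O(d)$. Therefore
$$D^2u=K\,X\otimes X+O(\sigma).$$

Let $\partial=X\cdot D$. At the same point $\partial u=O(\sigma)$ and $\partial\hat p=(K+b-Kd)X=KX+O(\sigma)$. Hence $|\partial(A[u])|\le C$, and by (3.7)
$$X^T\partial(A[u])X=\partial\big[a(X,u,\hat p)\big]+O(\sigma)=-2+(\gamma+1)K+O(\sigma)=-\tfrac12+O(\sigma).$$

Now $D^2b=-D^2u-\partial D^2u$, so differentiating the equation gives $A[u]:D^2b=\partial(A[u]):D^2u$. At the maximum we conclude that
$$0\ge A[u]:D^2(b-Kd)=-\tfrac K2+K\operatorname{tr}A[u]+O(\sigma)=\tfrac K2+O(\sigma),$$
which is impossible. ∎

**Proposition 6.2.** *$D_2u\le0$ and $b\ge-Kd$ in $Q$.*

*Proof.* The function $D_2u$ is continuous on $\overline Q$, zero on $\Gamma_0$, and negative on $\Gamma_2$. Suppose that it has a positive maximum. Near a maximum point consider
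$$F=\big(G_j(\mathcal Ju),\,D_2u\big),$$
with $j=1$ if the point is on $\Gamma_1$, and $j=3$ otherwise.

By (3.1), the rows of $DF$ are $D^2u\,\beta$ and $D^2u\,\nu_2$, where $\beta=\beta_j+O(\sigma)$. The vectors $\beta$ and $\nu_2$ are independent; for $j=1$ this follows from (3.8). Change the sign of $F_1$ if necessary. Then (A.1) gives $|DF|^2\le L\det DF$ near the point, for some constant $L$.

If the point lies on $\Gamma_j$, then $F_1=0$ on that side. In this case extend $F_1$ oddly and $F_2$ evenly, which preserves the inequality. Since $F_2$ has a local maximum, $F$ is not an open map. By (F4) it is constant near the point.

The set of maximum points is thus open and closed in the connected set $Q^*\setminus\Gamma_2$. This contradicts the values on $\Gamma_0$. Hence $D_2u\le0$.

Finally,
$$|X|^2D_2u=X_2\,X\cdot Du+X_1\,X^\perp\cdot Du.$$
Where $d\le C\sigma$, this identity and (6.3) give $X\cdot Du\le Cd^{3/2}$. Since $u\ge0$, we get $b\ge-Cd^{3/2}\ge-Kd$. ∎

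Therefore $A[u]=A(X,u,Du)$, and $u$ solves (3.6).

## 7. Second Derivative Estimates and Uniqueness

Let $\varrho(X)=\operatorname{dist}(X,\{P,P'\})$. Note that $d+\varrho\ge C^{-1}$ in $Q$.

**Lemma 7.1.** *The solution belongs to $C^\infty(Q)\cap C^2(Q^*\setminus\{P,P'\})$, and*
$$|D^2u|+d^{-1/2}|D^2u\,X^\perp|\le C\min(1,\sigma/d)\,\varrho^{\alpha-1}. \tag{7.1}$$

*Proof.* Interior smoothness follows from (F2).

We first check that the matrix (4.1) is bounded in $C^\alpha(S_1^Z)$. The part coming from $A_0$ is a bounded quadratic polynomial on $B_2$. For the rest, Lemma 6.1 gives $\|(\mathcal Ju)_Z\|_{C^\alpha}\le Cd(Z)$. So $\|(A[u]-A_0)_Z\|_{C^\alpha}\le Cd(Z)$, which suffices because $|M_Z^{-1}|\le C/d(Z)$.

A disc $|y|<\varrho(Z)/C$ meets at most one side. If it meets $\Gamma_j$, put $w=\theta_jG_j(\mathcal Ju)_Z$. As in Lemma 4.1, $Dw=D^2u_Z\,\beta$, where $\beta$ is bounded in $C^\alpha$ and bounded away from zero. If the disc meets no side, put $w=D_1u_Z$. Lemma A.2, rescaled to this disc, gives the asserted regularity and
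$$|M_ZD^2u(Z)M_Z|\le C\varrho^{-2/q}\|D^2u_Z\|_{L^q(S_1^Z)}\le C\varrho^{\alpha-1}\min(d^2,\sigma d),$$
with $d$ and $\varrho$ evaluated at $Z$. This implies (7.1). ∎

The next result is needed only for continuity in the wedge angle.

**Proposition 7.1.** *Fix the constants in (6.1) and (7.1). For small $\sigma$, problem (3.6) has only one solution in $C^1(\overline Q)\cap C^2(Q)$ that satisfies these bounds and has an admissible matrix $A(X,u,Du)$.*

*Proof.* Let
$$h_*=1+\mu d+\varepsilon\big(7(X_1-X_2)-|X-P|^{1+\alpha}-|X-P'|^{1+\alpha}\big).$$
Each of the two power terms has gradient of length less than $3$. Take $\varepsilon$ small, and then $\sigma_0$ small in terms of $\varepsilon$. Using (3.9), we get $h_*\ge\frac12$ and $\tilde{\mathcal B}_jh_*<0$ on $\Gamma_j$ for $j=1,2,3$.

Let $u$ and $\tilde u$ be two such solutions, and suppose that $t=\max\,(u-\tilde u)/h_*>0$. Then $z=th_*-(u-\tilde u)$ has minimum zero at a point of $Q^*$. At a boundary point, (3.10) would give $\tilde\beta_j\cdot Dz=t\tilde{\mathcal B}_jh_*<0$, contrary to (M).

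So the point is interior, and $z=0$, $Dz=0$, $D^2z\ge0$ there. Subtracting the two equations gives
$$0\le A(X,u,Du):D^2h_*+\dot A:D^2\tilde u. \tag{7.2}$$
Here $\dot A$ is the average of $A_zh_*+A_p\cdot Dh_*$ along the segment from $(\tilde u,D\tilde u)$ to $(u,Du)$.

We have $|\dot A|\le C$. By (3.7), the choice of $\mu$ cancels the leading radial part:
$$X^T\dot AX=(\gamma+1)(\mu h_*+X\cdot Dh_*)+O(d+\sigma)=O(d+\sigma+\varepsilon).$$
Decomposing along $X$ and $X^\perp$, and using (7.1) and $d+\varrho\ge C^{-1}$, we obtain
$$|\dot A:D^2\tilde u|\le C(d^{1/2}+\sigma+\varepsilon)\min(1,\sigma/d)\,\varrho^{\alpha-1}\le C\varepsilon+C\sigma^{1/2}(1+d\varrho^{\alpha-1}).$$
On the other hand, admissibility gives
$$A(X,u,Du):D^2h_*\le-\tfrac15\mu-C^{-1}\varepsilon\,d\varrho^{\alpha-1}.$$
For $\varepsilon$ small, and then $\sigma_0$ small, these two bounds contradict (7.2). Hence $u\le\tilde u$, and by symmetry $u=\tilde u$. ∎

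## 8. Proof of Main Theorem

Set $\theta_c=\pi/2-\sigma_0$.

*Step 1. The global solution.* Extend $u$ by zero to $\overline T$. By (6.3) and (7.1), the extension is $C^{1,1}$ near the closed arc $\Gamma_0$. With Proposition 5.2, it is bounded in $W^{2,q}(T)$ and in $C^{1,\alpha}(\overline T)$. Its $C^1$ norm is $O(\sigma)$.

The map (3.4) is therefore a $C^{1,\alpha}$ diffeomorphism of $\overline T$ onto its image. It is smooth in $Q$, is $C^{1,1}$ near $\Gamma_0$, and equals the identity on $P_0P_1P_4$. Since $u\ge0$, it moves points toward $P$ along rays. So its image is the part of $\overline T$ between $P$ and the image of the side $P_0P'$. We take this curve as the reflected shock $P_0P_1P_2$, and the image of $Q$ as $\Omega$.

Define $\varphi=\varphi_2+c_2^2\psi$ behind this curve. In the rest of $\Lambda$ put $\varphi=\varphi_0$ for $\xi>\xi_0$ and $\varphi=\varphi_1$ for $\xi<\xi_0$. By (3.5), $\varphi$ is continuous. By §3.2, it satisfies (1.2) almost everywhere, the slip conditions, and (2.3) on the reflected shock. The incident shock satisfies the Rankine–Hugoniot condition by the choice of $u_1$ and $\xi_0$. Integration by parts in the three regions gives
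$$\int_\Lambda(\rho D\varphi\cdot D\zeta-2\rho\zeta)\,d\boldsymbol\xi=0\qquad\text{for all }\zeta\in C_c^\infty(\mathbf R^2).$$
Outside a bounded set $\varphi$ equals the prescribed states. Hence $\varphi$ solves Problem 2, and its even extension gives a solution of Problem 1.

Behind the reflected shock $\rho=\rho_2+O(\sigma)>\rho_1$, so the entropy condition holds by §2.1. Since $A=N\mathcal AN^T$ is positive definite in $Q$, equation (1.2) is elliptic in $\Omega$. This proves (1) and (2).

*Step 2. The shock at $P_1$.* Let $e$ be a unit tangent vector of $\Gamma_1$. Differentiating $G_1(\mathcal Ju)=0$ along $\Gamma_1$ gives $e^TD^2u\,\beta=0$, with $\beta=\beta_1+O(\sigma)$. Near $P_1$ we have $\beta\cdot X\ge C^{-1}$, so $e$ is a combination of $\beta$ and $X^\perp$ with bounded coefficients. By (7.1),
$$|e^TD^2u\,e|\le C|D^2u\,X^\perp|\le Cd^{1/2}.$$
Thus the restriction of $u$ to the segment $P_0P'$ is $C^2$ across $P_1$. By (3.4), the shock is $C^2$ there.

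*Step 3. The shock elsewhere.* Near $P_2$, extend $\varphi$ evenly in $\eta$, and keep the definition of $\psi$ from §3.1. Since $\varphi_\eta=0$ on the axis, the extension is $W^{2,q}$ behind the doubled shock. It satisfies the same equation and jump conditions. The doubled shock is $C^{1,\alpha}$, because its normal $D(\varphi_1-\varphi)$ is horizontal at $P_2$. So $P_2$ can be treated as an interior point of the shock.

Near any point of the curved shock other than $P_1$, equation (3.2) is uniformly elliptic. The function $w=G(\mathcal J\psi)$ vanishes on the shock, and $Dw=D^2\psi\,\beta$ with $\beta\ne0$, by (3.1).

Suppose that $\psi$ is $C^{k,\alpha}$ up to the shock, with $k\ge1$. Then the shock $\{\psi=\ell\}$ is $C^{k,\alpha}$, and $\mathcal A$ and $\beta$ are $C^{k-1,\alpha}$. By Lemma A.2, $\psi$ is $C^{k+1,\alpha}$. Induction completes the proof of (3).

*Step 4. Stability.* Let $\sigma_n\to\sigma\in(0,\sigma_0]$, with corresponding triangles $T_n$ and solutions $u_n$. Identify $T_n$ with $T$ by affine maps tending to the identity. By Step 1 and interior Schauder estimates, every subsequence of $u_n$ has a further subsequence converging in $C^1(\overline T)$ and in $C^2_{loc}(Q)$.

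The limit solves (3.6), satisfies (6.1) and (7.1), and has an admissible matrix. By Proposition 7.1 it is the solution for $\sigma$, so the whole sequence converges. By (3.4), $(\varphi_n,D\varphi_n)$ converges pointwise away from the limiting shocks and boundary.

If $\sigma_n\to0$, then (6.1) and §2.2 give the same pointwise convergence, with the normal reflection as the limit. In both cases the functions and their gradients are locally uniformly bounded. Dominated convergence proves (4). ∎

## Appendix A. Estimates for Elliptic Equations in the Plane

Besides Sobolev's inequalities and the Schauder fixed point theorem, we use the following facts. In (F1) and (F2) the matrix $\mathsf a$ is bounded and uniformly elliptic.

- **(F1)** If $z\in C(\overline D)\cap W^{2,2}_{loc}(D)$ satisfies $\mathsf a:D^2z\le0$ in a bounded planar domain $D$, then $z$ attains its minimum on $\partial D$ [12, Theorem 9.1].
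- **(F2)** Let $\mathsf a\in C^{k-1,\alpha}$ with $k\ge1$. A $W^{2,q}$ solution of $\mathsf a:D^2u=0$ is $C^{k+1,\alpha}$ in the interior. A $W^{1,2}$ solution of $\operatorname{div}(\mathsf aDw)=0$ is $C^{k,\alpha}$ in the interior and up to any $C^{k,\alpha}$ boundary arc on which it vanishes. These norms are locally bounded by a constant times the supremum of the solution [12, Chapter 6, §8.11, Theorem 9.19].
- **(F3)** The Beurling transform $\mathcal S$ satisfies $\mathcal SF_{\bar z}=F_z$ for compactly supported $F\in W^{1,2}(\mathbf C)$. It is an isometry of $L^2$, and its norm on $L^q$ tends to $1$ as $q\to2$ [1, Chapter 4].
- **(F4)** A continuous $W^{1,2}_{loc}$ map of a planar domain into the plane with $|DF|^2\le L\det DF$ almost everywhere is constant or open [1, §5.5].
- **(F5)** Let $\mathcal T$ be a bounded operator between Banach spaces with $\|u\|\le C(\|\mathcal Tu\|+\|\mathcal Cu\|)$ for some compact operator $\mathcal C$. Then $\mathcal T$ has closed range and finite-dimensional kernel. The index, possibly $-\infty$, is constant along a norm-continuous path of such operators [13, Chapter IV, §5].

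Let $\mathsf a$ be symmetric with $\lambda I\le\mathsf a\le\lambda^{-1}I$. Diagonalizing $\mathsf a$ shows that every symmetric $2\times2$ matrix $H$ satisfies
$$\lambda^2|H|^2\le-2\det H+\frac{(\mathsf a:H)^2}{\det\mathsf a}. \tag{A.1}$$

Below, $\mathsf a$ is a measurable field of such matrices. The set $S$ is the plane, a half-plane, or a sector with angle in $[\lambda,\pi-\lambda]$. We assume $0\in\overline S$ and write $S_r=S\cap B_r$. In this appendix, constants depend only on $\lambda$ and $q$.

**Lemma A.1.** *There is $q_0(\lambda)>2$ such that the following holds for $2\le q\le q_0$. Let $u\in W^{2,2}(S_2)$, $w_1,w_2\in W^{1,2}(S_2)$ and $0\le f\in L^q(S_2)$. Let $\beta_1,\beta_2$ be vector fields with $|\beta_i|\le\lambda^{-1}$, such that $\det(\beta_1,\beta_2)$ has a fixed sign and modulus at least $\lambda$. Assume that*
$$|\mathsf a:D^2u|+|w_i|+|Dw_i-D^2u\,\beta_i|\le\lambda^{-1}|Du|+f,\qquad i=1,2,$$
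*and that $w_i=0$ on the $i$-th side of $S$ within $B_2$, whenever that side exists. Then*
$$\|u\|_{W^{2,q}(S_1)}\le C\big(\|u\|_{L^q(S_2)}+\|f\|_{L^q(S_2)}\big).$$

*Proof.* Let $1\le r<R\le2$. Choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_r$, and $|D\chi|\le C/(R-r)$. Put
$$F=\chi\,(w_1,\pm w_2),\qquad \phi=(R-r)^{-1}(|Du|+f)\,\mathbf 1_{S_R}.$$
Then $\phi\in L^q$, by Sobolev's embedding. The rows of $DF$ are $\chi D^2u\,\beta_1$ and $\pm\chi D^2u\,\beta_2$, up to $O(\phi)$. With the appropriate sign, (A.1) gives
$$\chi^2|D^2u|^2+|DF|^2\le C\det DF+C\phi^2. \tag{A.2}$$

Make an affine change of variables of bounded distortion, and change the sign again if it reverses orientation. Then $S$ becomes the plane, $\{y_1>0\}$, or $\{y_1,y_2>0\}$, with $F_i=0$ on the side $\{y_i=0\}$. Across that side extend $F_i$ oddly, and extend the other component and $\phi$ evenly. This preserves $|DF|$ and $\det DF$. We obtain a compactly supported $F\in W^{1,2}(\mathbf C)$ with $|DF|^2\le C\det DF+C\phi^2$.

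Since $|DF|^2=2(|F_z|^2+|F_{\bar z}|^2)$ and $\det DF=|F_z|^2-|F_{\bar z}|^2$, it follows that
$$|F_{\bar z}|\le k|F_z|+C\phi,\qquad k=k(\lambda)<1.$$
Thus $(I-\omega\mathcal S)F_{\bar z}=\tilde\phi$ for measurable functions with $|\omega|\le k$ and $|\tilde\phi|\le C\phi$. By (F3), for $q$ close to $2$ the Neumann series for $(I-\omega\mathcal S)^{-1}$ converges in both $L^2$ and $L^q$. Hence $\|DF\|_{L^q}\le C\|\phi\|_{L^q}$. By (A.2),
$$\|D^2u\|_{L^q(S_r)}\le\frac{C}{R-r}\big(\|Du\|_{L^q(S_R)}+\|f\|_{L^q(S_2)}\big). \tag{A.3}$$

In particular, $\Psi=\sup_{1\le r<3/2}(\frac32-r)^2\|D^2u\|_{L^q(S_r)}$ is finite. The sets $S_R$ are convex and contain discs of a fixed radius. So the interpolation inequality
$$\|Du\|_{L^q}\le\varepsilon\|D^2u\|_{L^q}+C\varepsilon^{-1}\|u\|_{L^q},\qquad 0<\varepsilon\le1,$$
holds on them uniformly. Use it in (A.3), with $R=\frac12(r+\frac32)$ and with $\varepsilon$ a small multiple of $R-r$. This gives $\Psi\le\frac12\Psi+C(\|u\|_{L^q(S_2)}+\|f\|_{L^q(S_2)})$, and the lemma follows. ∎

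**Lemma A.2.** *Let $q>2$ and $\alpha=1-2/q$, and let $S$ be the plane or a half-plane. Suppose that $u\in W^{2,q}(S_1)$ and $w\in W^{1,q}(S_1)$ satisfy*
$$\mathsf a:D^2u=0,\qquad Dw=D^2u\,\beta,\qquad w=0\ \text{ on }\partial S\cap B_1,$$
*where $|\beta|\ge\lambda$ and the $C^\alpha$ norms of $\mathsf a$ and $\beta$ are at most $\lambda^{-1}$. Then $u$ is $C^{2,\alpha}$ in $\overline S$ near $0$, and*
$$|D^2u(0)|\le C\|D^2u\|_{L^q(S_1)}.$$
*If instead $S$ is bounded near $0$ by a $C^{k,\alpha}$ arc, and $\mathsf a,\beta\in C^{k-1,\alpha}$ with $k\ge1$, then $u$ is $C^{k+1,\alpha}$ up to that arc near $0$.*

*Proof.* Let $e=\beta(0)^\perp/|\beta(0)|$. On a disc of fixed radius, $\det(\beta,e)\ge\lambda/2$. For symmetric $H$ with $\mathsf a:H=0$, inequality (A.1) gives
$$H\beta\cdot(He)^\perp=-\det H\,\det(\beta,e)\ge C^{-1}|H|^2.$$
So $H\mapsto H\beta$ is an isomorphism from the two-dimensional space of such $H$ onto $\mathbf R^2$, with bounded inverse.

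Define a matrix $\mathsf b$ by $\mathsf b\,H\beta=(He)^\perp$. It is uniformly elliptic and depends smoothly on $(\mathsf a,\beta)$. Taking $H=D^2u$, we find
$$\operatorname{div}(\mathsf b\,Dw)=\operatorname{div}\big(D(e\cdot Du)\big)^\perp=0$$
in distributions. Now (F2) applies to $w$.

Since $D^2u$ is a linear function of $Dw$, with coefficients smooth in $(\mathsf a,\beta)$, both regularity statements follow. For the estimate, Morrey's inequality gives $\sup|w|\le C\|Dw\|_{L^q}\le C\|D^2u\|_{L^q}$, after subtracting a constant from $w$ if $\partial S$ misses $B_1$. ∎
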